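\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,combelow,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremM}{Theorem}
\newtheorem{corollaryM}[theoremM]{Corollary}
\newtheorem{definitionM}[theoremM]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{Id}}

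\begin{document}

\title{Normal forms around Poisson submanifolds without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a linearization theorem around compact Poisson submanifolds whose hypotheses involve no Lie groupoid. The first order jet is required to be partially split, to be transversally isometric, and to satisfy a Diophantine condition. The theorem contains the normal form theorem of Fernandes and M\u{a}rcu\cb{t}. It also applies to non-integrable jets and to submanifolds with dense non-compact leaves. Examples show that neither of the two isometry conditions can be removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question in Poisson geometry is whether a Poisson structure is determined, near a Poisson submanifold, by its first order jet along that submanifold. Conn \cite{Conn} showed that this is so at a fixed point with compact semisimple isotropy. Crainic and M\u{a}rcu\cb{t} \cite{CM} extended his theorem to symplectic leaves, using the local model of Vorobjev \cite{Vor}. For a general Poisson submanifold $S\subset(M,\pi)$, Fernandes and M\u{a}rcu\cb{t} \cite{FM} built a local model for the jets that they call \emph{partially split}. Using the rigidity theorem of \cite{Ma14}, they proved that $\pi$ is isomorphic to this model around $S$ if $T^*_SM$ is integrable by a compact Hausdorff Lie groupoid whose target fibers have $H^2=0$ \cite[Theorem 4]{FM}.

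In all these results, the hypotheses force the leaves near $S$ to be compact and $\pi$ to be integrable near $S$. In this paper we prove a normal form theorem whose hypotheses force neither.

We need some terminology. Let $S$ be a compact Poisson submanifold, without boundary. The first order jet $J^1_S\pi$ amounts to the Lie algebroid $A:=T^*_SM$, with anchor $\rho$, together with the restriction map $\mu_S:A\to T^*S$. The conormal bundle $\ka:=\ker\mu_S$ is a representation of $A$. We write $\F:=\rho(\Gamma(A))$ for the symplectic foliation of $S$, and $\odot$ for the symmetric product.

\begin{definitionM}
The jet $J^1_S\pi$ is called \textbf{Riemannian} if
\begin{enumerate}
\item[(R1)] $\ka$ has an $A$-invariant fiber metric, and
\item[(R2)] $S$ has a Riemannian metric $g$ such that $\Lie_Xg^{-1}\in\F\odot\X(S)$ for all $X\in\F$.
\end{enumerate}
\end{definitionM}

Condition (R2) says that $\F$ is a singular Riemannian foliation in the module sense of Nahari and Strobl \cite{NS}. It is enough to check it on generators of $\F$.

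Choose a fiber metric on $A$ and a positive density on $S$. If $E$ is a representation of $A$ with a fiber metric, the differential of $\Omega^\bullet(A;E)$ has a formal adjoint $\d^*$, and we set
\[
\lambda_q(E):=\inf\big\{\|\d u\|^2+\|\d^*u\|^2\,:\,u\in\Omega^q(A;E),\ \|u\|=1\big\}.
\]
Here $\|\cdot\|$ is the $L^2$-norm. On $\ka$ we use an invariant metric whenever (R1) holds.

\begin{definitionM}\label{def:dioph}
The jet $J^1_S\pi$ is called \textbf{Diophantine} if, for some choice of these metrics and of the density, there are $c>0$ and $\tau\geq0$ such that
\[
\lambda_2(\Sym^k\ka)\geq c\,(1+k)^{-2\tau},\qquad k\geq0.
\]
\end{definitionM}

As in \cite{FM}, we call $\pi$ \emph{invariantly linearizable} around $S$ if it is isomorphic to the local model by a Poisson diffeomorphism between saturated neighborhoods of $S$ which fixes $S$. Our main result is the following.

\begin{theoremM}[Normal form]\label{thm:main}
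Let $S$ be a compact Poisson submanifold of $(M,\pi)$. If $J^1_S\pi$ is partially split, Riemannian and Diophantine, then $\pi$ is invariantly linearizable around $S$.
\end{theoremM}

The first hypothesis is the one under which the local model is defined. The theorem covers the following situations.
\begin{enumerate}[-]
\item Under the hypothesis of \cite[Theorem 4]{FM}, all three conditions hold, with $\tau=0$ (Proposition \ref{prop:compact}). So that theorem is a special case.
\item There are jets satisfying the three conditions for which $T^*_SM$ is \emph{not integrable}. Here $S$ can be a leaf, or it can have a singular symplectic foliation (Subsections \ref{ex:nonint} and \ref{ex:product}).
\item There are jets satisfying the three conditions for which every leaf of $S$ is \emph{non-compact and dense} in $S$ (Subsection \ref{ex:dense}).
\end{enumerate}

Since the hypotheses depend only on the jet, we obtain:

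\begin{corollaryM}[Neighborhood equivalence]
Under the hypotheses of Theorem \ref{thm:main}, every Poisson structure $\pi'$ with $J^1_S\pi'=J^1_S\pi$ is isomorphic to $\pi$ around $S$.
\end{corollaryM}

Along a symplectic leaf, the partially split condition and (R2) always hold, and (R1) means that the linear holonomy group is relatively compact. The Diophantine condition is then equivalent to a cohomological one (Proposition \ref{prop:leaf}), which gives the next statement.

\begin{corollaryM}[Symplectic leaves]\label{cor:leaf}
Let $S$ be a compact symplectic leaf with relatively compact linear holonomy group. Assume that, on a small closed invariant ball bundle around $S$, the Poisson cohomology of the local model vanishes in degree two and is Hausdorff in degree three. Then $\pi$ is invariantly linearizable around $S$.
\end{corollaryM}

One might hope that the Diophantine condition suffices without the Riemannian one. It does not (Subsection \ref{ex:sharp}).

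\begin{theoremM}[Sharpness]\label{thm:sharp}
Theorem \ref{thm:main} becomes false if either {\rm(R1)} or {\rm(R2)} is omitted, even for $\tau=0$.
\end{theoremM}

We do not prove that the Diophantine condition is necessary for linearization. By \cite{Ma12}, formal equivalence requires only the vanishing of cohomology, and we leave the following open.

\begin{question}
In Theorem \ref{thm:main}, can the Diophantine condition be replaced by the condition $H^2(A;\Sym^k\ka)=0$ for all $k\geq2$?
\end{question}

Conditions of small divisor type are familiar from neighboring problems. They occur for holomorphic Poisson structures at a point \cite{St}, and for neighborhoods of complex submanifolds with unitary flat normal bundle \cite{GS,Ko}. Spectral gaps, and the Hausdorff property of the next cohomology group, were used for the local rigidity of isometric group actions in \cite{Fi,FiMa}. Transverse regularity for the leafwise Laplacian of a regular Riemannian foliation was studied in \cite{AK}.

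Our proof, like those in \cite{Conn,Ma14}, combines homotopy operators with the Nash--Moser method. With no groupoid at hand, we obtain the operators from a commutator estimate for the Laplacian of the algebroid, which is not elliptic. In our estimates each derivative along $S$ costs a power of $k$. We therefore use norms in which a derivative along $S$ counts as many normal derivatives. We then write the nonlinear problem so that it is tame for these norms, and solve it with an approximate inverse in the style of Zehnder \cite{Ze}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:jets} recalls the local model and treats compact groupoids. Section \ref{sec:homotopy} constructs the homotopy operators, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{thm:sharp}. The Nash--Moser lemma is proved in Appendix \ref{app}.

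\section{Riemannian jets and local models}\label{sec:jets}

We may assume that $S$ is connected, of codimension $r\geq1$. Let $\nu:=\ka^*$, let $m_\eps$ be fiberwise multiplication by $\eps$, and let $I\subset C^\infty(\nu)$ be the vanishing ideal of the zero section. Bundle projections to $S$ are denoted by $p$. We fix sections $a_1,\dots,a_\ell$ of $A$ such that $\sum_i\langle\cdot,a_i\rangle a_i=\id$. They are obtained by embedding $A$ isometrically in a trivial bundle.

\subsection{The local model}

The cochains of the action algebroid $A\ltimes\nu$ are the sections of $p^*\wedge^\bullet A^*$, and their differential commutes with $m_\eps^*$. The cochains that are fiberwise homogeneous polynomials of degree $k$ form the complex $\Omega^\bullet(A;\Sym^k\ka)$.

A jet is partially split if it admits an infinitesimally multiplicative connection $1$-form. We use this only through the following result.

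\begin{theorem}[{\cite[Sections 7.1 and 7.3]{FM}}]
A partially split jet has a local model, unique up to isomorphism around $S$. It is a Poisson structure $\pi_0$ on a neighborhood $M_0\subset\nu$ of $S$, together with a Lie algebroid isomorphism $\mu_0:A\ltimes M_0\to T^*M_0$ over the identity, such that $\mu_0(a)|_{TS}=\mu_S(a)$ along $S$.
\end{theorem}

Choose a tubular neighborhood of $S$ whose differential along $S$ is dual to $\mu_0|_S$, and regard $\pi$ as a Poisson structure near $S$ in $\nu$. Then $\pi$ and $\pi_0$ induce the same Lie algebroid structure on $T^*_S\nu$. By \cite[Section 2]{FM}, this means that
\begin{equation}\label{eq:order2}
\pi-\pi_0\in I^2\cdot\X^2.
\end{equation}
Inverting the dual of $\mu_0$ gives vector bundle isomorphisms $J:p^*\wedge^qA^*\to\wedge^qTM_0$. Up to sign, they intertwine $\d$ and $[\pi_0,\cdot]$. We choose the signs so that $J(\d y)=\Lie_{Jy}\pi_0$ in degree one.

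\subsection{Compact groupoids}

As in \cite{FM}, groupoids have connected target fibers, and $A=\ker\d\t|_S$.

\begin{proposition}\label{prop:compact}
If $A$ is integrable by a compact Hausdorff Lie groupoid $\G$, then the jet is partially split and Riemannian. If moreover the target fibers have $H^q=0$, then there is $c>0$ such that $\lambda_q(E)\geq c$ for every orthogonal representation $E$ of $\G$.
\end{proposition}

\begin{proof}
Every bundle of ideals of a proper groupoid is partially split \cite{FM2}. The groupoid acts on $\ka$ by conjugation, so (R1) follows by averaging.

Let $m$ be a smooth family of positive densities of mass one on the source fibers, invariant under right translations. For $a\in\Gamma(A)$, the flow of the left-invariant vector field $a^L$ preserves $m$ and covers, through $\s$, the flow of $\rho(a)$. For a contravariant tensor $W$ on $\G$, let $\s_!W$ be the integral of $\d\s(W)$ over the source fibers. Then $\Lie_{\rho(a)}\s_!W=\s_!\Lie_{a^L}W$.

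Let $Q$ be the inverse of a metric on $\G$ for which $\t$ is a Riemannian submersion. Since $\d\t(a^L)=0$, the tensor $\Lie_{a^L}Q$ is killed by $\d\t$. Hence $\Lie_{a^L}Q=\sum_ia_i^L\odot W_i$ for some vector fields $W_i$. The positive definite tensor $g^{-1}:=\s_!Q$ then satisfies
\[
\Lie_{\rho(a)}g^{-1}=\textstyle\sum_i\rho(a_i)\odot\s_!W_i ,
\]
which proves (R2).

Left translation turns $u\in\Omega^\bullet(A;E)$ into a family $\tilde u$ of forms $\tilde u_x\in\Omega^\bullet(\t^{-1}(x))\otimes E_x$, and it turns $\d$ into the de Rham differential. Give the target fibers the left-invariant metrics. Give $\G$ the product of $m$ with the pullback under $\s$ of the density of $S$. Then $u\mapsto\tilde u$ is an $L^2$-isometry. Its adjoint is integration over the source fibers, which commutes with $\d$ because $m$ is invariant. So $u\mapsto\tilde u$ commutes with $\d^*$ as well.

Now disintegrate the density of $\G$ along $\t$. The operator $\d^*$ becomes the codifferential of the compact manifolds $\t^{-1}(x)$, taken with respect to a smooth family of positive densities. If $H^q(\t^{-1}(x))=0$, the first eigenvalue of the corresponding Laplacian on $q$-forms is positive. It is continuous in $x$, so it is at least some $c>0$. The same bound holds for forms with values in the Euclidean space $E_x$, and we integrate it over $x$.
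\end{proof}

\section{Homotopy operators}\label{sec:homotopy}

In this section the jet is Riemannian. Constants never depend on the parameters $k$ and $K$ introduced below.

\subsection{The sphere bundle}

By (R1), $A$ acts on the unit sphere bundle $N\subset\nu\oplus\R$ and on the closed unit ball bundle $\B\subset\nu$. Stereographic projection embeds $\B$ equivariantly in $N$. On $\Omega^\bullet(A\ltimes N)$ we use the $L^2$-product given by the density of $S$ and the round measure on the fibers. Put
\[
D:=\d+\d^*,\qquad\Delta:=D^2 .
\]

Let $\Delta_v$ be the Laplacian of the fibers. Let $\V_k\subset\Omega^\bullet(A\ltimes N)$ be its eigenspace with eigenvalue $k(k+r-1)$, and write $\kappa:=1+k$. The operators $\d$ and $\d^*$ preserve $\V_k$. A harmonic polynomial on $\R^r\times\R$ is determined by its Cauchy data on $\R^r$, and these can be arbitrary. Hence there is an isometry of complexes
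\begin{equation}\label{eq:Vk}
\V_k\simeq\Omega^\bullet(A;\Sym^k\ka\oplus\Sym^{k-1}\ka).
\end{equation}

Using $g$ and a metric connection on $\nu$, we obtain a metric $g_N$ on $N$ for which $p$ is a Riemannian submersion with round fibers. Let $\nabla$ be the pullback to $p^*\wedge^\bullet A^*$ of a metric connection on $A$, and let $\Lambda_0:=\nabla^*\nabla$. This elliptic operator preserves the degree. It also commutes with $\Delta_v$, because horizontal lifts act by isometries between the fibers.

Let $X_i\in\X(N)$ be the vector field by which $a_i$ acts. Let $\{Z_j\}$ be the finite family formed by the $X_i$ and by generators of the module of vertical vector fields.

\begin{lemma}\label{lem:garding}
For $u\in\V_k$ we have $\sum_j\|\nabla_{Z_j}u\|\leq C(\|Du\|+\kappa\|u\|)$.
\end{lemma}

\begin{proof}
If $Z$ is vertical, then $\|\nabla_Zu\|^2\leq C\langle\Delta_vu,u\rangle\leq C\kappa^2\|u\|^2$. For the $X_i$, write
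\begin{equation}\label{eq:D}
D=\textstyle\sum_ic_i\nabla_{X_i}+D_0,\qquad c_i:=a_i^\flat\wedge-\,i_{a_i},
\end{equation}
with $D_0$ of order zero. We have $c_ic_j+c_jc_i=-2\langle a_i,a_j\rangle$ and $\sum_j\langle a_i,a_j\rangle X_j=X_i$. Also, $[X_i,X_j]$ is a $C^\infty(S)$-linear combination of the $X_l$. Therefore
\[
D^2=\textstyle\sum_i\nabla_{X_i}^*\nabla_{X_i}+\sum_ib_i\nabla_{X_i}+b_0,
\]
with $b_i$ and $b_0$ of order zero. Pairing with $u$ gives $\sum_i\|\nabla_{X_i}u\|^2\leq C(\|Du\|^2+\|u\|^2)$.
\end{proof}

\subsection{A commutator estimate}

For $K\geq1$, put $\Lambda:=\Lambda_0+K^2$. The next lemma is the only place where (R2) is used.

\begin{lemma}\label{lem:comm}
For $m\in\Z$, the operator $R_m:=\Lambda^mD\Lambda^{-m}-D$ satisfies
\[
\|R_mu\|\leq C_mK^{-1}\Big(\|u\|+\sum_j\|\nabla_{Z_j}u\|\Big),\qquad u\in\Omega^\bullet(A\ltimes N).
\]
\end{lemma}

\begin{proof}
Put $\|u\|_{(n)}:=\|\Lambda^{n/2}u\|$, so that $\|u\|_{(n)}\leq K^{-1}\|u\|_{(n+1)}$. For $n\geq0$, this norm is equivalent to $\|u\|_{H^n}+K^n\|u\|$, uniformly in $K$. So a first order differential operator $P$ satisfies $\|Pu\|_{(n)}\leq C\|u\|_{(n+1)}$ for $n\geq0$, and by duality for all $n\in\Z$. It follows that, for $P$ of order $e\in\{1,2\}$ and $l\in\Z$,
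\begin{equation}\label{eq:op}
\|\Lambda^lP\Lambda^{-l-1}\|_{L^2\to L^2}\leq C_lK^{e-2}.
\end{equation}
For any $P$, the difference $\Lambda^mP\Lambda^{-m}-P$ is a telescoping sum of $|m|$ terms
\begin{equation}\label{eq:tele}
\pm\Lambda^l[\Lambda_0,P]\Lambda^{-l-1}.
\end{equation}
Taking $P=\nabla_{Z_j}$ and using \eqref{eq:op}, we see that $\Lambda^m\nabla_{Z_j}\Lambda^{-m}-\nabla_{Z_j}$ is bounded on $L^2$, uniformly in $K$.

Next we compute $[\Lambda_0,D]$. The tensor $\Lie_{X_i}g_N^{-1}$ is $p$-related to $\Lie_{\rho(a_i)}g^{-1}$. By (R2), the latter equals $\sum_l\rho(a_l)\odot Y_l$ for some $Y_l\in\X(S)$. If $Y_l^h$ are the horizontal lifts, then $\Lie_{X_i}g_N^{-1}-\sum_lX_l\odot Y_l^h$ is killed by $\d p$. Thus
\[
\Lie_{X_i}g_N^{-1}\in\textstyle\sum_jZ_j\odot\X(N).
\]
Up to sign, this tensor is the scalar principal symbol of the second order operator $[\Lambda_0,\nabla_{X_i}]$. The operators $[\Lambda_0,c_i]$ and $[\Lambda_0,D_0]$ have order one. So \eqref{eq:D} gives
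\[
[\Lambda_0,D]=P_0+\textstyle\sum_jP_j\nabla_{Z_j},
\]
where $P_0$ and the $P_j$ have order one. Insert this in \eqref{eq:tele}, and write
\[
\Lambda^lP_j\nabla_{Z_j}\Lambda^{-l-1}=(\Lambda^lP_j\Lambda^{-l-1})(\Lambda^{l+1}\nabla_{Z_j}\Lambda^{-l-1}).
\]
The first factor has norm at most $C/K$, and the second is $\nabla_{Z_j}$ plus a uniformly bounded operator. The term with $P_0$ is bounded directly by \eqref{eq:op}.
\end{proof}

\subsection{Anisotropic norms}\label{sec:norms}

Fix an integer $T\geq1$. For sections of a vector bundle over $X=N$ or $X=\B$, and for integers $n\geq0$, define
\[
|u|_n:=\|u\|_{H^n(X)}+\Big(\int_S\|u\|^2_{H^{Tn}(X_x)}\Big)^{1/2}.
\]
These norms define the $C^\infty$-topology. We use four of their properties.

\smallskip
(P1) On $\Omega^\bullet(A\ltimes N)$, the norm $|u|_n$ is equivalent to $\|\mathsf L^nu\|$, where
\[
\mathsf L:=\big(\Lambda_0+(1+\Delta_v)^T\big)^{1/2}.
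\]
This holds because $\Lambda_0$ and $\Delta_v$ commute.

\smallskip
(P2) There is a linear extension operator $\mathsf E$ from $\B$ to $N$ which is bounded for every $|\cdot|_n$ and which, on cochains, commutes with $\d$. To construct it, take Seeley's extension operator \cite{See} from the ball to the sphere, which is bounded on every $H^j$. Average it over $O(r)$ and apply it fiberwise. In an orthonormal trivialization of $\nu$, the differential $\d$ involves only derivatives along $S$ and infinitesimal rotations, with coefficients that are constant on the fibers. So every continuous linear $O(r)$-equivariant fiberwise operator commutes with $\d$.

\smallskip
(P3) A first order differential operator $P$ satisfies $|Pu|_n\leq C_n|u|_{n+1}$. Indeed, in a product chart of $N$ with Fourier variables $(\xi,\eta)$, the norm $|\cdot|_n$ is given by the weight $(1+|\xi|+|\eta|^T)^n$. On $\B$ we use (P2).

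\smallskip
(P4) For a smooth fiber-preserving map $f$, we have
\[
|uu'|_n\leq C_n\big(\|u\|_\infty|u'|_n+|u|_n\|u'\|_\infty\big),\qquad |f(u)|_n\leq C_n(1+|u|_n).
\]
In the second estimate, $u$ takes values in a fixed compact set, and $C_n$ depends only on finitely many derivatives of $f$ near that set. Both follow by applying the usual Moser estimates \cite[Chapter 13, \S3]{Ta} on $X$, and then on each fiber $X_x$.

\subsection{Tame homotopy operators}

\begin{theorem}\label{thm:homotopy}
Let the jet be Riemannian and Diophantine, and let $T\geq\tau+1$. There are linear maps $h_q:\Omega^{q+1}(A\ltimes\B)\to\Omega^q(A\ltimes\B)$, for $q=1,2$, such that
\[
\d h_1+h_2\d=\id,\qquad|h_qu|_n\leq C_n|u|_{n+4}\quad(n\geq0).
\]
\end{theorem}

\begin{proof}
Let $\V_k^2$ be the degree two part of $\V_k$. For $u\in\V_k^2$, the Diophantine condition and \eqref{eq:Vk} give $\|u\|\leq C\kappa^\tau\|Du\|$. By Lemmas \ref{lem:garding} and \ref{lem:comm},
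\[
\|R_{\pm m}u\|\leq C_mK^{-1}\kappa^{T}\|Du\|.
\]
Take $K=K_m\kappa^T$, with $K_m=K_{-m}$ so large that the right side is at most $\frac14\|Du\|$. Then
\[
\langle\Lambda^m\Delta\Lambda^{-m}u,u\rangle=\langle Du+R_mu,\,Du+R_{-m}u\rangle\geq\tfrac14\|Du\|^2\geq c'\kappa^{-2\tau}\|u\|^2 .
\]
Since $\Lambda$ is a bijection of $\V_k^2$, it follows that
\begin{equation}\label{eq:apriori}
\|\Lambda^mu\|\leq C\kappa^{2\tau}\|\Lambda^m\Delta u\|,\qquad u\in\V^2_k,\ m\in\Z .
\end{equation}

We claim that $\Delta$ is bijective on $\V_k^2$. Let $f\in\V_k^2$ and $m\geq1$. By \eqref{eq:apriori} for $-m$, the functional $\Delta u\mapsto\langle u,f\rangle$ is well defined and bounded for the $H^{-2m}$-norm. The Hahn--Banach theorem then gives a solution of $\Delta w=f$ in the $H^{2m}$-closure of $\V_k^2$. The case $m=0$ of \eqref{eq:apriori} extends to the $H^2$-closure, so $\Delta$ is injective there. Hence $w$ does not depend on $m$, and so it is smooth. This proves the claim.

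Let $G$ be the inverse of $\Delta$ on $\V^2_k$. For $m\geq0$ and our choice of $K$, the norms $\|\Lambda^mu\|$ and $\|\mathsf L^{2m}u\|$ are equivalent on $\V_k$, uniformly in $k$. Also $\kappa^{2\tau}\leq C\mathsf L^2$ on $\V_k$. So \eqref{eq:apriori} gives
\[
\|\mathsf L^{2m}Gu\|\leq C_m\|\mathsf L^{2m+2}u\|.
\]
The spaces $\V_k$ are mutually orthogonal and $\mathsf L$-invariant. Summing over $k$, we find that $\Delta$ is bijective on $\Omega^2(A\ltimes N)$, and that its inverse satisfies $|Gu|_n\leq C_n|u|_{n+3}$.

The operator $\Delta$ commutes with $\d^*\d$, and hence so does $G$. Therefore $\d\d^*G+G\d^*\d=\id$. We set
\[
h_1u:=(\d^*G\mathsf Eu)|_\B,\qquad h_2u:=(G\d^*\mathsf Eu)|_\B ,
\]
and conclude by (P2) and (P3).
\end{proof}

\subsection{Symplectic leaves}

Transitive jets are partially split \cite[Section 9.3]{FM}, and they satisfy (R2) because $\F=\X(S)$. The complex $\Omega^\bullet(A\ltimes\B)$ is isomorphic, through $m_\eps$ and $J$, to the Poisson complex of $\pi_0$ on a small ball bundle. So Corollary \ref{cor:leaf} follows from Theorem \ref{thm:main} and the next result.

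\begin{proposition}\label{prop:leaf}
Let $A$ be transitive and satisfy {\rm(R1)}. The jet is Diophantine if and only if $H^2(A\ltimes\B)=0$ and $H^3(A\ltimes\B)$ is Hausdorff in the $C^\infty$-topology.
\end{proposition}

\begin{proof}
If the jet is Diophantine, Theorem \ref{thm:homotopy} gives $H^2=0$. It also shows that the exact $3$-cochains form the closed subspace $\ker(\id-\d h_2)$.

For the converse, cover $N$ by the interiors of two invariant copies of $\B$. There is a subordinate partition of unity by invariant functions, so the two cohomological conditions hold on $N$ as well. By the open mapping theorem, there are $m$ and $C$ such that every exact $w$ of degree $2$ or $3$ has a primitive $y$ with $\|y\|\leq C\|w\|_{H^m}$.

By transitivity, $\Delta+\Delta_v$ is elliptic. So $\Delta$ has a lowest eigenvalue $\lambda$ on $\V_k^2$, with a unit eigenvector $u$. We may assume that $\lambda\leq1$. We may also assume that $\d u=0$ or $\d^*u=0$, replacing $u$ by a multiple of $\d^*\d u$ if necessary. Both $u$ and $\d u$ lie in an eigenspace of $\Delta+\Delta_v$ with eigenvalue $O(\kappa^2)$. Hence
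\[
\|u\|_{H^m}\leq C\kappa^m,\qquad\|\d u\|_{H^m}\leq C\kappa^m\sqrt\lambda .
\]
If $\d u=0$, write $u=\d y$ as above. Then $1=\langle\d^*u,y\rangle\leq C\kappa^m\sqrt\lambda$. If $\d^*u=0$, write $\d u=\d y$ as above. Then $u-y$ is exact, hence orthogonal to $u$, and $1=\langle u,y\rangle\leq C\kappa^m\sqrt\lambda$. In both cases $\lambda\geq c\kappa^{-2m}$, and we conclude by \eqref{eq:Vk}.
\end{proof}

\section{The normal form theorem}\label{sec:proof}

We now assume the hypotheses of Theorem \ref{thm:main}, and we start from \eqref{eq:order2}.

\subsection{Improving the order of contact}

The first step is the usual formal argument, as in \cite{Ma12}.

\begin{lemma}
After a diffeomorphism near $S$ which fixes $S$, we have $\beta:=\pi-\pi_0\in I^4\cdot\X^2$.
\end{lemma}

\begin{proof}
Suppose that $\beta=Ju$ vanishes to order $b\geq2$ along $S$. Since $[\pi,\pi]=0$, the cochain $\d u$ vanishes to order $2b-1\geq b+1$. So the fiberwise Taylor coefficient $u_b$ of degree $b$ is closed, and $u_b=\d h_1u_b$ on $\B$. Taking Taylor coefficients again, $u_b=\d y$ with $y$ homogeneous of degree $b$.

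Let $Y:=-Jy$. Then $\Lie_Y\pi+\beta$ and $\Lie_Y^2\pi$ vanish to order $b+1$. Therefore so does $\varphi^*\pi-\pi_0$, where $\varphi$ is the time one flow of $Y$. We apply this for $b=2$ and $b=3$.
\end{proof}

\subsection{The rescaled equation}

For small $\eps>0$ and $u\in\Omega^q(A\ltimes\B)$, define a multivector field on $m_\eps(\B)$ by
\[
u^\eps:=\eps^3J(m_{1/\eps}^*u).
\]
In a local trivialization, $u^\eps(x,\eps v)=\eps^3J(x,\eps v)u(x,v)$. Call an expression \emph{regular} if it is a smooth function of $\eps$, of $(x,v)\in\B$ and of the jets involved, up to and including $\eps=0$. At the point $(x,\eps v)$ we have
\begin{equation}\label{eq:scale}
u^\eps=\eps^3\cdot(\text{regular}),\qquad j^1u^\eps=\eps^2\cdot(\text{regular}).
\end{equation}

Let $\exp$ be the exponential map of a Riemannian metric on $\nu$. For a $1$-cochain $w$, put $\phi_w:=\exp\circ\,w^\eps:m_\eps(\B)\to\nu$. If $\|w\|_{C^1}\leq C_0$ and $\eps\leq\eps_0(C_0)$, then $\phi_w$ is a local diffeomorphism into the domain of $\pi$. We define a $2$-cochain $F_\eps(w)$ on $\B$ by
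\[
F_\eps(w)^\eps=\phi_w^*\pi-\pi_0 .
\]
The unknown $w$ is never composed on the right with another map. This is what allows us to use the anisotropic norms.

\begin{lemma}\label{lem:F}
For $\eps_0(C_0)$ small enough, the following hold.
\begin{enumerate}[(a)]
\item $F_\eps(w)=\d w+\eps\,\Psi(\eps,j^1w)$, with $\Psi$ regular. If $w$ vanishes to order two along $S$, so does $F_\eps(w)$.
\item $\d F_\eps(w)=b_\eps(F_\eps(w),F_\eps(w))$.
\item The derivative of $F_\eps$ is given by
\[
F'_\eps(w)z=\d y+b'_\eps(y,F_\eps(w)),\qquad y=\Theta(\eps,j^1w)z,
\]
where $\Theta$ is a linear isomorphism, and $\Theta$ and $\Theta^{-1}$ are regular.
\end{enumerate}
Here $b_\eps$ and $b'_\eps$ are bilinear first order differential operators with regular coefficients.
\end{lemma}

\begin{proof}
Let $W=w^\eps$. At each point, $\phi_w^*\pi$ is a smooth function of $j^1W$. Taylor's formula gives
\[
\phi_w^*\pi-\pi_0=\Lie_W\pi_0+\beta+\Lie_W\beta+Q(j^1W),
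\]
where $Q$ vanishes to order two at $j^1W=0$. The first term on the right is $(\d w)^\eps$. By \eqref{eq:scale} and $\beta\in I^4\cdot\X^2$, each of the other three is $\eps^4$ times a regular expression. If $w$ vanishes to order two along $S$, then $j^1W$ vanishes along $S$, and all four terms vanish to order two. This proves (a).

By \eqref{eq:scale}, the Schouten bracket $[u^\eps,u'^\eps]$ has the form $b(u,u')^\eps$, where $b$ is bilinear of first order with regular coefficients. So (b) follows from $[\phi_w^*\pi,\phi_w^*\pi]=0$.

For (c), write $\frac{\d}{\d t}\big|_{t=0}\phi_{w+tz}=\d\phi_w(Y)$. The vector field $Y$ is obtained from $z^\eps$ by a pointwise linear map, which depends smoothly on $j^1W$ and is the identity when $j^1W=0$. Thus $Y=y^\eps$, with $y=\Theta z$ as stated. The derivative of $\phi^*_{w+tz}\pi$ at $t=0$ is
\[
\Lie_Y(\phi_w^*\pi)=(\d y)^\eps+[y^\eps,F_\eps(w)^\eps],
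\]
which gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix an integer $T\geq\tau+1$. Let $\Pi$ be the operator which subtracts from a cochain on $\B$ its fiberwise Taylor polynomial of degree at most one. It is a projection onto the cochains that vanish to order two along $S$. It is $O(r)$-equivariant, so it commutes with $\d$. By the Sobolev embedding on the fibers, it loses a fixed number of derivatives.

Let $\E$ and $\E'$ be the images of $\Pi$ in degrees $1$ and $2$. Replace $h_q$ by $\Pi h_q$. Then $h_1$ takes values in $\E$, and $\d h_1+h_2\d=\id$ on $\E'$. Choose $s_0$ such that, for all $n$,
\[
\|u\|_{C^1}\leq C_0|u|_{s_0},\qquad|\Pi u|_n+|h_qu|_n\leq C_n|u|_{n+s_0},
\]
and put $s:=2s_0+1$. We check the hypotheses of Lemma \ref{lem:NM}, with constants independent of $\eps\leq\eps_0(C_0)$.

By (P1) and (P2), $|u|_n$ is equivalent to $\|\mathsf L^n\mathsf Eu\|$, so the interpolation inequality holds. The operators
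\[
\mathsf S_\theta u:=\Pi\big((\mathbf 1_{[0,\theta]}(\mathsf L)\,\mathsf Eu)|_\B\big)
\]
satisfy \eqref{eq:smooth} on $\E$, by the spectral theorem.

For $w\in\E$ with $|w|_s\leq1$, let $F(w):=F_\eps(w)\in\E'$ and
\[
R(w):=-\Theta(\eps,j^1w)^{-1}h_1F(w)\in\E .
\]
By Lemma \ref{lem:F}(a), (P3) and (P4), we have $|F(w)|_n\leq C_n(1+|w|_{n+1})$. In particular $\|h_1F(w)\|_\infty\leq C|F(w)|_{2s_0}$ is bounded. Applying (P4) to $R(w)$, as a function of $j^1w$ and $h_1F(w)$, we obtain (N1).

The first estimate in (N2) holds because $\Theta^{-1}$ is bounded. For the second, Lemma \ref{lem:F}(b),(c) give, with $F=F(w)$,
\[
F+F'(w)R(w)=F-\d h_1F-b'_\eps(h_1F,F)=h_2b_\eps(F,F)-b'_\eps(h_1F,F).
\]
By (P3) and (P4), the $|\cdot|_0$-norm of the right side is at most $C|F|_s^2$. Finally, (N3) follows from Lemma \ref{lem:F}(a) by Taylor's formula at each point.

Since $|F_\eps(0)|_0=O(\eps)$, Lemma \ref{lem:NM} applies for small $\eps$. It gives $w\in\E$ such that $\phi_w^*\pi=\pi_0$. As $w$ vanishes to order two along $S$, the map $\phi_w$ agrees with the identity to first order along $S$. So it is an embedding on some open ball bundle $U=\{|v|<\delta\}$.

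By (R1), $|v|^2$ is a Casimir function of $\pi_0$. Its level sets in $U$ are therefore compact Poisson submanifolds, and so are their images under $\phi_w$. A closed Poisson submanifold is a union of leaves. Hence $U$ and $\phi_w(U)$ are saturated. \qed

\section{Examples of first order jets}\label{sec:examples}

\subsection{A non-integrable jet}\label{ex:nonint}

We construct a compact symplectic manifold $L$ and a non-integrable transitive jet over $L$ to which Theorem \ref{thm:main} applies.

\emph{The leaf.} Consider the following elements of $SL_2(\Z[i])$:
\[
f=\begin{pmatrix}1+i&i\\ i&0\end{pmatrix},\qquad\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
They satisfy $\sigma^4=1$ and $\sigma f\sigma^{-1}=f^{-1}$. Let $\zeta^{\pm1}$ be the eigenvalues of $f$, and put $\alpha:=\zeta/\bar\zeta$. From $\zeta+\zeta^{-1}=1+i$, the numbers $\alpha+\alpha^{-1}$ and $|\zeta|^2+|\zeta|^{-2}$ have sum $2$ and product $-4$. So they are $1-\sqrt5$ and $1+\sqrt5$. Thus $|\zeta|\neq1$. Moreover, the algebraic number $\alpha$ has modulus one and is not a root of unity, since $\alpha+\alpha^{-1}$ has a conjugate greater than $2$.

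Let $X_1$ be the generalized Kummer fourfold of the torus $\mathbb T=\C^2/\Z[i]^2$. By \cite[\S7]{Be}, it is simply connected and holomorphic symplectic, and $H^2(X_1;\R)$ is naturally the sum of $H^2(\mathbb T;\R)$ and the line spanned by the exceptional divisor. The group $SL_2(\Z[i])$ acts on $X_1$, preserving the real part of the holomorphic symplectic form. Let $X_2$ be a smooth complete intersection threefold with a free holomorphic action of $\Z_4$ \cite{Ser}, and give it an invariant K\"ahler form. It is simply connected and has $b_2=1$. Put $X:=X_1\times X_2$.

Let $\Gamma:=\Z^2\rtimes\Z_4$, where the generator of $\Z_4$ acts by $-1$. This group acts on $\R^2$ in the obvious way, and on $X_2$ through $\Z_4$. On $X_1$ we let $(m,n)$ act by $f^m$, and the generator of $\Z_4$ by $\sigma$. The action on $\tilde L:=\R^2\times X$ is free, proper, cocompact and symplectic. Set $L:=\tilde L/\Gamma$ and $L':=\tilde L/\Z^2$.

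The eigenvalues of $f$ on $H^{1,1}(\mathbb T)$ are $\alpha^{\pm1}$ and $|\zeta|^{\pm2}$. Hence
\[
H^2(X;\R)=H_0\oplus H_{\rm rot}\oplus H_{\rm hyp}.
\]
Here $\Gamma$ acts trivially on $H_0$. On the plane $H_{\rm rot}$, the element $f$ is a rotation with eigenvalues $\alpha^{\pm1}$, and $\sigma$ is a reflection. On $H_{\rm hyp}$, the eigenvalues of $f$ are $|\zeta|^{\pm2}$.

\emph{The jet.} Let $V_1:=H_0\oplus H_{\rm rot}$ and $V:=V_1\oplus\R\eta$, with $\Gamma$ fixing $\eta$. Let $\ka$ be the flat orthogonal bundle over $L$ with fiber $V^*$. There is an equivariant linear map $v\mapsto\Omega_v$ from $V$ to closed $2$-forms on $\tilde L$ such that
\[
[\Omega_v|_X]=v\quad(v\in V_1),\qquad\Omega_\eta=\d x\wedge\d y .
\]
On $V_1$ it is obtained from the Wang sequence of the mapping torus of $f$, by pulling back to $L'$ and averaging over $\Z_4$.

Let $A=TL\oplus\ka$ be the transitive Lie algebroid with abelian isotropy $\ka$ and curvature $\Omega$. With the symplectic form of $L$, it defines a partially split Riemannian jet \cite[Section 9.3]{FM}. Its cochains are the invariant elements of $\Omega^\bullet(\tilde L)\otimes\wedge V$, with $\d v=\pm\Omega_v$.

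The monodromy group of $A$ is the image of $\pi_2(L)=H_2(X;\Z)$ in $V_1^*$. It spans $V_1^*$ and is invariant under $f$, which is an isometry of infinite order. So it is not discrete, and $A$ is not integrable \cite{CF}.

\emph{The Diophantine condition.} Let $A'$ be the pullback of $A$ to $L'$, and let $\chi_\theta$ be the character $(m,n)\mapsto e^{im\theta}$ of $\Z^2$. We first compute $H^2(A';\chi_\theta)$.

Since $H^1(X)=0$ and $V_1\to H^2(X)$ is injective, the complex $\Omega^\bullet(X)\otimes\wedge V_1$ has cohomology $\R$, $0$ and $H_{\rm hyp}$ in degrees $0$, $1$ and $2$. The space $H_{\rm hyp}\otimes\chi_\theta$ has no invariant vectors. Let $C^\bullet\subset\Omega^\bullet(A';\chi_\theta)$ be the subcomplex of cochains not involving $\eta$. The spectral sequence of $L'\to\R^2/\Z^2$ then gives $H^j(C)=H^j(\R^2/\Z^2;\chi_\theta)$ for $j\leq2$. There is also an exact Gysin sequence
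\[
H^0(C)\xrightarrow{\ \d x\wedge\d y\ }H^2(C)\longrightarrow H^2(A';\chi_\theta)\longrightarrow H^1(C).
\]
For $0<|\theta|\leq\pi$, it shows that $H^2(A';\chi_\theta)=0$. For $\theta=0$, it embeds $H^2(A')$ in $H^1(\R^2/\Z^2)$, on which the generator of $\Z_4$ acts by $-1$. Hence $H^2(A)=0$, and $\lambda_2(\R)>0$ by ellipticity.

The complex with coefficients in $\chi_\theta$ is unitarily equivalent to the untwisted one with differential $\d+i\theta\,\d x\wedge$. Its Laplacians form an analytic family of self-adjoint elliptic operators, so their eigenvalues are given by analytic functions of $\theta$ \cite[VII.3]{Ka}. In degree two none of these vanishes identically. Hence, for some $c,e>0$,
\[
\lambda_2(\chi_\theta)\geq c|\theta|^e,\qquad|\theta|\leq\pi .
\]

The representation $\Sym^kV^*$ is an orthogonal sum of trivial representations and of the planes $W_l$ of homogeneous harmonic polynomials of degree $l$ on $H_{\rm rot}$, with $1\leq l\leq k$. Over $L'$ we have $W_l\otimes\C=\chi_\theta\oplus\chi_{-\theta}$, where $e^{i\theta}=\alpha^l$. So $\lambda_2(W_l)\geq c|\alpha^l-1|^e$. The theory of linear forms in logarithms \cite{BW} gives $|\alpha^l-1|\geq c'l^{-e'}$ for some $c',e'>0$. Thus the jet is Diophantine.

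\subsection{Products}\label{ex:product}

For a product of Lie algebroids with product metrics, the Laplacian preserves the bidegree and is the sum of the Laplacians of the factors. Hence
\begin{equation}\label{eq:product}
\lambda_2(E_1\boxtimes E_2)\geq\min\{\lambda_2(E_1),\lambda_1(E_2),\lambda_2(E_2)\}.
\end{equation}
The partially split and Riemannian conditions also pass to products.

Let $\mathbb S\subset\mathfrak{su}(3)^*$ be the unit sphere. Its algebroid is integrated by $SU(3)\ltimes\mathbb S$, whose target fibers have $H^1=H^2=0$. By Proposition \ref{prop:compact} and \eqref{eq:product}, Theorem \ref{thm:main} applies to the product of this jet with the jet of Subsection \ref{ex:nonint}. The submanifold $S=L\times\mathbb S$ has a singular symplectic foliation. Its algebroid is not integrable, since its monodromy groups contain those of $L$.

\subsection{Dense leaves}\label{ex:dense}

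Let $n\geq4$. The Hermitian form $\sum_{j\leq n}|z_j|^2-\sqrt2\sum_{j>n}|z_j|^2$ in $2n$ variables over $\mathbb Q(\sqrt2,i)$ yields a torsion-free cocompact lattice $\Gamma\subset SU(n,n)$. Galois conjugation embeds $\Gamma$ densely in $SU(2n)$. Let $(Z,\omega)$ be the Hermitian symmetric space of $SU(n,n)$, and put
\[
L:=Z/\Gamma,\qquad X:=SU(2n)/SO(2n),\qquad S:=(Z\times X)/\Gamma .
\]
The inverse of $\omega$ is a Poisson structure $\pi_S$ on $S$, all of whose leaves are non-compact and dense. Consider $\pi_0=(1-t)^{-1}\pi_S$ on $S\times(-1,1)$. Its jet along $t=0$ is partially split, with local model $\pi_0$ \cite[Section 9.6]{FM}. The representation $\ka$ is trivial, and (R2) holds for the product metric. It remains to show that $\lambda_2(\R)>0$.

Let $B=TL\oplus\R$ be the transitive algebroid with curvature $\omega$. Its cochains are the sums $u_0+\eta\wedge u_1$, where $u_0$ and $u_1$ are forms on $L$ and $\d\eta=\omega$. Apply the Peter--Weyl theorem to $\X^j(X)$. This decomposes the complexification of $\Omega^\bullet(A)$ orthogonally into complexes $\Omega^{\bullet-j}(B;W)$, with $W$ an irreducible representation of $SU(2n)$. Since $X$ has no invariant vector fields or bivector fields, the trivial representation does not occur for $j=1,2$.

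We use two results of Bader and Sauer \cite{BS}, for a lattice in a connected simple Lie group of real rank $n$ with finite center. In degrees less than $n$, its cohomology vanishes with coefficients in any unitary representation without invariant vectors. In the same degrees, its cohomology with trivial coefficients is that of the compact dual symmetric space.

The second result gives $b_1(L)=0$ and $b_2(L)=1$. So $H^2(B)=0$ by the Gysin sequence, and ellipticity gives a positive lower bound for the trivial $W$.

Apply the first result to the Hilbert sum of all non-trivial $W$. The corresponding $L^2$ de Rham complex of $L$ is exact in degrees at most $3$, so the ranges of its differentials are closed in these degrees. Hence there is $c>0$ such that $\|(\d+\d^*)u\|\geq c\|u\|$ on $\Omega^q(L;W)$, for all $q\leq2$ and all non-trivial $W$. Passing from $L$ to $B$ adds to $\d+\d^*$ an operator of order zero whose norm is independent of $W$. That norm is less than $c/2$ if we choose the metric so that $\eta$ is long enough. Thus $\lambda_2(\R)>0$.

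We conclude that every Poisson structure with this first order jet is isomorphic to $(1-t)^{-1}\pi_S$ around $S$.

\subsection{The Riemannian conditions}\label{ex:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (R1), let $S$ be a fixed point with isotropy $\mathfrak{sl}_2(\R)$. The jet is partially split and satisfies (R2). Use the metric defined by a Cartan involution. After complexification, the complexes $\Omega^\bullet(A;\Sym^k\ka)$ are isometric to those of $\mathfrak{su}(2)$. By Proposition \ref{prop:compact}, the jet is Diophantine with $\tau=0$. However, Weinstein \cite{We} constructed a non-linearizable smooth Poisson structure with this linear part.

For (R2), let $S=\Gamma\backslash PSL_2(\R)$, where $\Gamma$ is a cocompact surface group. Let $H,E_+,E_-$ be the left-invariant frame with $[H,E_\pm]=\pm E_\pm$ and $[E_+,E_-]=2H$. Declare it orthonormal, use the Haar density, and let $h,e_+,e_-$ be the dual frame. For $\pi_S=H\wedge E_+$ we have
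\[
\pi_S^\sharp(e_+)=-H,\qquad[e_+,h]_{\pi_S}=-h,\qquad[e_+,e_-]_{\pi_S}=-e_- .
\]
So on $\Omega^2(T^*S)$ the operator $\d i_{e_+}+i_{e_+}\d$ is the skew-adjoint operator $-H$, acting on coefficients, plus a diagonal matrix with entries $1,1,2$. It follows that
\[
\|u\|^2\leq\langle(\d i_{e_+}+i_{e_+}\d)u,u\rangle\leq\|u\|\big(\|\d^*u\|+\|\d u\|\big).
\]
Thus $\lambda_2(\R)\geq\frac12$ for the algebroid $T^*S$.

Now let $\pi_0=\pi_S+\pi_{\rm lin}$ on $S\times\mathfrak{su}(2)^*$. Its jet along $S\times\{0\}$ is partially split, with local model $\pi_0$ \cite[Section 9.1]{FM}, and it satisfies (R1). By \eqref{eq:product} and Proposition \ref{prop:compact}, it is Diophantine with $\tau=0$.

Deform $\Gamma$ in a smooth family $\Gamma_t$, so that the length $\ell(t)$ of some closed geodesic has $\ell'(0)\neq0$. Trivializing the family of quotients, we obtain Poisson structures $\pi_{S,t}$ on $S$ with $\pi_{S,0}=\pi_S$. Since $|\xi|^2$ is a Casimir function on $\mathfrak{su}(2)^*$, the bivector field
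\[
\pi:=\pi_{S,|\xi|^2}+\pi_{\rm lin}
\]
is Poisson. It has the same first order jet as $\pi_0$.

For $\pi_0$, the eigenvalues of the linear holonomy of the regular leaves form a countable set. Indeed, they are $1$ and the numbers $e^{\pm\ell}$, with $\ell$ a translation length of $\Gamma$. For $\pi$, in any neighborhood of $S$, they include $e^{\ell(t)}$ for all small $t>0$. So $\pi$ is not linearizable.
\end{proof}

\appendix

\section{The Nash--Moser method}\label{app}

The following lemma is a variant of the implicit function theorem with an approximate inverse \cite{Ze}; see also \cite{Ha}. We prove it in the form that we use.

Let $\E$ and $\E'$ be Fr\'echet spaces defined by increasing norms $|\cdot|_n$, $n\geq0$, and let $s\geq1$ be an integer. Assume that $|u|_s\leq C|u|_0^{9/10}|u|_{10s}^{1/10}$ on $\E'$. Assume also that $\E$ has operators $\mathsf S_\theta$, $\theta\geq1$, such that
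\begin{equation}\label{eq:smooth}
\begin{aligned}
|\mathsf S_\theta u|_{n+m}&\leq C_{n,m}\theta^{m+s}|u|_n&&(m\geq0),\\
|u-\mathsf S_\theta u|_n&\leq C_{n,m}\theta^{s-m}|u|_{n+m}&&(m\geq s).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:NM}
Let $\mathcal U=\{w\in\E:|w|_s\leq1\}$. Let $F:\mathcal U\to\E'$ be continuous, let $R:\mathcal U\to\E$ be a map, and let $F'(w):\E\to\E'$ be linear maps. Assume that for $w\in\mathcal U$ and $z\in\E$:
\begin{enumerate}
\item[(N1)] $|F(w)|_n+|R(w)|_n\leq C_n(1+|w|_{n+s})$ for all $n$;
\item[(N2)] $|R(w)|_0\leq C|F(w)|_s$ and $|F(w)+F'(w)R(w)|_0\leq C|F(w)|_s^2$;
\item[(N3)] $|F'(w)z|_0\leq C|z|_s$ and, if $w+z\in\mathcal U$,
\[
|F(w+z)-F(w)-F'(w)z|_0\leq C|z|_s^2 .
\]
\end{enumerate}
There is $\delta>0$, depending only on $s$ and on the constants, such that $F$ has a zero whenever $|F(0)|_0\leq\delta$.
\end{lemma}

\begin{proof}
For $\theta_0\geq2$, put $\theta_{j+1}:=\theta_j^{3/2}$ and
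\[
w_0:=0,\qquad z_j:=\mathsf S_{\theta_j}R(w_j),\qquad w_{j+1}:=w_j+z_j,\qquad e_j:=|F(w_j)|_0 .
\]
The constants below do not depend on $j$ or $\theta_0$.

Suppose that $w_0,\dots,w_j\in\mathcal U$. By (N1) and \eqref{eq:smooth}, for $i\leq j$ we have
\[
1+|w_{i+1}|_{n+s}\leq C_n\theta_i^{2s}(1+|w_i|_{n+s}).
\]
Since $\theta_0\cdots\theta_{j-1}\leq\theta_j^2$ and $C_n^j\leq C_n'\theta_j^s$, it follows that
\[
|F(w_j)|_n+|R(w_j)|_n\leq C_n\theta_j^{5s}\qquad\text{for all }n .
\]
Interpolation gives $|F(w_j)|_s\leq C\theta_j^{s/2}e_j^{9/10}$. So, by (N2) and \eqref{eq:smooth},
\begin{equation}\label{eq:z}
|z_j|_n\leq C_n\theta_j^{n+3s/2}e_j^{9/10}.
\end{equation}
Also $|R(w_j)-z_j|_s\leq C_m\theta_j^{-m}$ for every $m$. If $w_{j+1}\in\mathcal U$, write
\begin{align*}
F(w_{j+1})={}&\big(F(w_j)+F'(w_j)R(w_j)\big)-F'(w_j)\big(R(w_j)-z_j\big)\\
&+\big(F(w_j+z_j)-F(w_j)-F'(w_j)z_j\big).
\end{align*}
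Then (N2) and (N3) give, for every $m$,
\begin{equation}\label{eq:e}
e_{j+1}\leq C\theta_j^{5s}e_j^{9/5}+C_m\theta_j^{-m}.
\end{equation}

Take $\theta_0$ large and $\delta:=\theta_0^{-20s}$. We claim that $w_j\in\mathcal U$ and $e_j\leq\theta_j^{-20s}$ for all $j$. If this holds up to $j$, then \eqref{eq:z} gives $|z_i|_s\leq C\theta_i^{-15s}$ for $i\leq j$, so $w_{j+1}\in\mathcal U$. Then \eqref{eq:e} with $m=31s$ gives $e_{j+1}\leq C\theta_j^{-31s}\leq\theta_{j+1}^{-20s}$. This proves the claim.

If $e_j=O(\theta_j^{-b})$ for some $b\geq20s$, then \eqref{eq:e} gives $e_j=O(\theta_j^{-b'})$ with
\[
b'=\tfrac65b-\tfrac{10}3s\geq b+\tfrac23s .
\]
So $e_j$ decays faster than every power of $\theta_j^{-1}$. By \eqref{eq:z}, the sequence $w_j$ converges in every norm. Its limit is a zero of $F$.
\end{proof}

\end{document}
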